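\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[nocompress]{cite}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\title{Sequences for Nearly Optimal Flat-Top Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A flat-top beam should have little ripple inside its passband and little
leakage outside it. For unimodular sequences of length $N$ and a band of
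width $\gamma$, Du proved that both errors can be $O((N\gamma)^{-1/2})$ and
asked whether a faster decay is possible. We show that it is, and we
determine the optimal exponent. For every band with $N\gamma$ large and every
integer $q\ge\sqrt{N\gamma}$, some sequence of $q$th roots of unity has
leakage $O(\log^5(N\gamma)/(N\gamma))$ and ripple
$O(\log^{10}(N\gamma)/(N\gamma))$. Conversely, if the passband and the
stopband both have width at least $1/N$, then the two errors add up to at
least $1/(32\pi^2N\gamma)$, even when the amplitudes are free. The full-band
case gives polyphase sequences with merit factor at least $cN/\log^{10}N$,
compared with the order $\sqrt N$ of Frank and Chu sequences. This answers a
question of Schmidt on Littlewood's $L^4$ problem. The existence proof is
nonconstructive. It modulates a chirp by a Blaschke product selected with the
Borsuk--Ulam theorem.
\end{abstract}

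\section{Introduction}
The beam pattern of a uniform linear array is the power spectrum of its
excitation sequence. To illuminate a sector evenly, as in radar search or
cellular broadcasting, this spectrum must be close to a rectangle. An array
driven through phase shifters alone imposes the further condition that all
entries of the sequence have the same modulus~\cite{DuJiang,Du}.

The standard way to meet both requirements is to sweep the instantaneous
frequency across the band. A chirp, however, starts and stops abruptly, and
each end produces Fresnel fringes in the spectrum. The fringes occupy a
fraction of order $(N\gamma)^{-1/2}$ of the band, where $N$ is the length and
$\gamma$ the bandwidth. With free amplitudes they can be removed by tapering.
This paper shows that they can be removed almost as well by phases alone.

\subsection{Related work}
\emph{Phase-only beam synthesis.}
Phase predistortion has long been used to reduce the fringes of radar
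chirps~\cite{Cook}. In optics, Gemmer \emph{et al.}~\cite{Gemmer} studied the
mean-square amplitude error of phase-only shaping through the uncertainty
principle and stationary phase. The work closest to ours is that of
Du~\cite{Du}, which contains two theorems on the ripple $F_N$ and the leakage
$L_N$. For a fixed proper band, no fixed finite alphabet allows both to tend
to zero. For the generalized step-chirp (GSC) sequences of~\cite{DuJiang},
Du characterized when both tend to zero, and obtained
\begin{equation}\label{eq:old}
 F_N=O\bigl((N\gamma)^{-1/2}\bigr),\qquad L_N=O\bigl((N\gamma)^{-1/2}\bigr)
\end{equation}
when the step size is the reciprocal of an integer. The first open problem
in~\cite[Sec.~V]{Du} is whether any unimodular sequences improve
on~\eqref{eq:old}.

\emph{High-merit-factor sequences.}
For $\gamma=1$ the ripple is the reciprocal of the merit factor, and
minimizing it is Littlewood's $L^4$ problem~\cite{Littlewood}. Chu and Frank
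sequences have merit factors of order $\sqrt N$, with leading constants
$\pi/2$ and $\pi^2/4$~\cite{Mercer,Schmidt}. Schmidt~\cite{Schmidt} asked
whether any unimodular family is asymptotically better than the Frank
sequences. Numerical optimization does better at finite
lengths~\cite{BorweinFerguson,Stoica}, but we know of no earlier proof of a
larger order of growth. Ultraflat polynomials~\cite{Kahane} control the
stronger uniform norm. The relative error $N^{-1/9+\varepsilon}$ of Bombieri
and Bourgain~\cite{BB}, however, yields only the exponent $2/9-2\varepsilon$
for the merit factor. For binary sequences, the preprint~\cite{OpenAI}
asserts that the best merit factor tends to infinity.

\emph{Sources of the method.}
Idel and Wolf~\cite{IdelWolf} used symplectic topology to show that every
unitary matrix maps some unimodular vector to a unimodular vector. For the
Fourier matrix this controls $N$ frequencies, whereas a beam pattern must be
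controlled between them as well. We use instead the combination of Blaschke
products with the Borsuk--Ulam theorem that Fisher and Micchelli~\cite{FM}
applied to $n$-widths. Our interpolation nodes cluster geometrically at
singularities, as in Newman's approximation of $|x|$~\cite{Newman}. The flux
argument of Subsection~\ref{sec:quiet} is modeled on the action and energy
estimates for holomorphic strips in Floer theory (see~\cite{RS}), although no
result of that theory is needed.

\subsection{Question and contributions}
We ask how fast the smallest value of $F_N+L_N$ over unimodular sequences
decays with $N\gamma$. For a proper band the answer is $(N\gamma)^{-1}$, up
to a power of $\log(N\gamma)$.
\begin{enumerate}
\item \emph{Negative result on arbitrary alphabets.}
If $N\min\{\gamma,1-\gamma\}\ge1$, then every nonzero complex sequence has
$F_N+L_N\ge1/(32\pi^2N\gamma)$ (Theorem~\ref{thm:lower}).
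\item \emph{Positive result on polyphase alphabets.}
The rate $(N\gamma)^{-1/2}$ in~\eqref{eq:old} can be replaced by
$(N\gamma)^{-1}\log^{10}(N\gamma)$, uniformly over all lengths and bands, and
$\lceil\sqrt{N\gamma}\,\rceil$ phases suffice (Theorem~\ref{thm:main}). In
particular, the merit factor of polyphase sequences can grow almost linearly
(Corollary~\ref{cor:main}).
\end{enumerate}

Section~\ref{sec:prelim} recalls the criteria and reduces the design problem
to one about continuous signals. Section~\ref{sec:lower} gives the lower
bound, and Section~\ref{sec:upper} gives the upper bound in three steps.
Proposition~\ref{prop:edge} constructs a weakly damped wave field with one
sharp edge. Propositions~\ref{prop:flux} and~\ref{prop:quiet} locate an
interval on which this field is almost constant.
Proposition~\ref{prop:continuous} cuts the field there and reflects it to
obtain the second edge. Section~\ref{sec:conclusion} lists open problems, and
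the four lemmas are proved in the appendices.

\emph{Notation.}
Both $A\lesssim B$ and $A=O(B)$ stand for $|A|\le CB$ with an absolute
constant $C$. The set of $q$th roots of unity is $\mathcal U_q$, and $\ind_E$
is the indicator of $E$. For real $y$ we put $y_\pm=\max\{\pm y,0\}$. On $\R$
we use the unitary Fourier transform
$\widehat g(k)=(2\pi)^{-1/2}\int g(\xi)\e^{-ik\xi}\dd\xi$. For a function
$u(\xi,t)$ on $\R\times[0,1]$, a prime denotes $\partial_\xi$, and
$u_j=u(\cdot,j)$ for $j=0,1$. A double integral without limits is taken over
$\R\times[0,1]$. We call $u$ \emph{regular} if it is smooth and if $u$ and
all its partial derivatives are continuous functions of $t$ with values in
$L^2(\R)$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Beam synthesis and spectral criteria}
For a nonzero sequence $\mathbf x=(x_0,\ldots,x_{N-1})\in\mathbb C^N$, let
\[
 X_N(f)\triangleq\frac1{\|\mathbf x\|_2}\sum_{n=0}^{N-1}x_n\e^{-2\pi inf},
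 \qquad\text{so that}\quad\int_0^1|X_N|^2\dd f=1.
\]
A band $\mathcal B\subseteq[0,1)$ is an interval modulo one, of length
$\gamma\in(0,1]$. Its complement is $\mathcal B^c$.

\begin{definition}[\cite{Du}]
The stopband leakage and the passband ripple of $\mathbf x$ are
\[
 L_N\triangleq\int_{\mathcal B^c}|X_N|^2\dd f,\qquad
 F_N\triangleq\frac{\gamma}{(1-L_N)^2}\int_{\mathcal B}
 \Bigl(|X_N|^2-\frac{1-L_N}\gamma\Bigr)^2\dd f.
\]
\end{definition}

Since $(1-L_N)/\gamma$ is the mean of $|X_N|^2$ on $\mathcal B$,
\begin{equation}\label{eq:D}
 D_N\triangleq\gamma\int_{\mathcal B}\Bigl(|X_N|^2-\frac1\gamma\Bigr)^2\dd f
 =(1-L_N)^2F_N+L_N^2.
\end{equation}
The merit factor is
$\MF(\mathbf x)=\|\mathbf x\|_2^4/\sum_{k\ne0}|r_k|^2$, where
$r_k=\sum_nx_{n+k}\overline{x_n}$ is the aperiodic autocorrelation. For
$\gamma=1$, Parseval's identity gives $F_N=1/\MF(\mathbf x)$.

Both criteria are controlled by the amplitude error
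\[
 A_N\triangleq\int_0^1\bigl(|X_N|-\gamma^{-1/2}\ind_{\mathcal B}\bigr)^2\dd f.
\]

\begin{proposition}\label{prop:amplitude}
We have $L_N\le A_N$. If $A_N\le1/2$, then $F_N\le128(1+N\gamma A_N)A_N$.
\end{proposition}
\begin{IEEEproof}
The first claim follows by restricting the integral to $\mathcal B^c$. Write
$X_N=Y+R$, where $|Y|=\gamma^{-1/2}\ind_{\mathcal B}$ and $Y$ has the phase of
$X_N$. Then $\|R\|_2^2=A_N$. Let $K_n$ be the Fej\'er kernel, with Fourier
coefficients $(1-|k|/n)_+$, and put $V=2K_{2N}-K_N$. Then $V*X_N=X_N$,
$\|V\|_1\le3$, and $\|V\|_2\le2\sqrt N$. Hence
$|X_N|\le3\gamma^{-1/2}+2\sqrt{NA_N}$, and
\[
 D_N\le\gamma\bigl(\|X_N\|_\infty+\gamma^{-1/2}\bigr)^2A_N
 \le(32+8N\gamma A_N)A_N.
\]
As $L_N\le1/2$, equation~\eqref{eq:D} gives $F_N\le4D_N$.
\end{IEEEproof}

\subsection{Connection to continuous signals}
Averaging over the position of the sampling grid controls aliasing without
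any smoothness assumption. The function $Z$ below is a form of the Zak
transform~\cite{Janssen}.

\begin{proposition}\label{prop:sampling}
Let $\ell=\sqrt{2\pi N\gamma}$, let $s$ be measurable with
$|s|=\ind_{[0,\ell]}$, and put
$\Delta=\bigl\||\widehat s|-\ind_{[0,\ell]}\bigr\|_2^2$. For every band of
width $\gamma$ and every positive integer $q$, some
$\mathbf x\in\mathcal U_q^N$ has
\[
 A_N\le\frac{2\Delta}{\ell}+\frac{2\pi^2}{q^2}.
\]
\end{proposition}
\begin{IEEEproof}
First let $\mathcal B=[0,\gamma)$. For $\tau,f\in[0,1)$ define
\[
 Z(\tau,f)=\frac1{\sqrt N}\sum_{n=0}^{N-1}
 s\Bigl(\frac{\ell(n+\tau)}N\Bigr)\e^{-2\pi i(n+\tau)f}.
\]
The unimodular sequence $x_n=s(\ell(n+\tau)/N)$ has $|X_N(f)|=|Z(\tau,f)|$.
A change of variable shows that
$\int_0^1Z(\tau,f)\dd\tau=\gamma^{-1/2}\widehat s(\ell f/\gamma)$. The
average of $A_N$ over $\tau$ is therefore
\[
 2-\frac2{\sqrt\gamma}\int_0^\gamma\!\int_0^1|Z|\dd\tau\dd f
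 \le2-\frac2\ell\int_0^\ell|\widehat s(k)|\dd k=\frac\Delta\ell,
\]
where we used $\|\widehat s\|_2^2=\ell$. Choose $\tau$ with
$A_N\le\Delta/\ell$, and modulate the sequence to move its band to the
prescribed position. Rounding each entry to the nearest point of
$\mathcal U_q$ changes $X_N$ by at most $\pi/q$ in $L^2$, so it increases
$\sqrt{A_N}$ by at most $\pi/q$.
\end{IEEEproof}

\section{Negative Result on Arbitrary Alphabets}\label{sec:lower}
A trigonometric polynomial of degree less than $N$ cannot resolve a jump on a
scale finer than $1/N$. This limits every array, including one with full
amplitude control.

\begin{theorem}\label{thm:lower}
If $N\min\{\gamma,1-\gamma\}\ge1$, then every nonzero
$\mathbf x\in\mathbb C^N$ satisfies
\[
 F_N+L_N\ge\frac1{32\pi^2N\gamma}.
\]
\end{theorem}
\begin{IEEEproof}
Let $\beta_k=\int_{\mathcal B}\e^{2\pi ikf}\dd f$, so that
$|\beta_k|=|\sin\pi k\gamma|/(\pi k)$ for $k\ge1$. The hypothesis gives
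$\sin\pi\gamma\ge2/N$. Summing a geometric series, we obtain
\[
 \Sigma\triangleq\sum_{k=N}^{2N-1}|\beta_k|^2
 \ge\frac1{4\pi^2N^2}\Bigl(\frac N2-\frac1{2\sin\pi\gamma}\Bigr)
 \ge\frac1{16\pi^2N}.
\]
The function $\varphi(f)=\sum_{k=N}^{2N-1}\overline{\beta_k}\e^{2\pi ikf}$
satisfies $\|\varphi\|_2^2=\int_{\mathcal B}\varphi=\Sigma$ and
$|\varphi|\le1/\pi$. Also $\int_0^1|X_N|^2\varphi=0$, because $|X_N|^2$ has
degree less than $N$. Thus
\[
 \Sigma=\int_{\mathcal B}(1-\gamma|X_N|^2)\varphi
 -\gamma\int_{\mathcal B^c}|X_N|^2\varphi
 \le\sqrt{\gamma D_N\Sigma}+\frac{\gamma L_N}\pi
 \le\frac{\Sigma+\gamma D_N+\gamma L_N}2.
\]
By~\eqref{eq:D}, $D_N\le F_N+L_N$. Hence $\Sigma\le2\gamma(F_N+L_N)$.
\end{IEEEproof}

\section{Flat-Top Beam Synthesis with Blaschke Products}\label{sec:upper}
\subsection{The main result}
Polyphase sequences attain the bound of Theorem~\ref{thm:lower} up to
logarithmic factors.

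\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every
length $N$, every band of width $\gamma\in(0,1]$ with $N\gamma\ge C$, and
every integer $q\ge\sqrt{N\gamma}$, some $\mathbf x\in\mathcal U_q^N$
satisfies
\begin{equation}\label{eq:main}
 L_N\le C\,\frac{\log^5(N\gamma)}{N\gamma},\qquad
 F_N\le C\,\frac{\log^{10}(N\gamma)}{N\gamma}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item If $N\gamma\to\infty$ and $N(1-\gamma)\ge1$, then the minimum of
$F_N+L_N$ over unimodular sequences is $(N\gamma)^{-1+o(1)}$.
\item For all large $N$ and all integers $q\ge\sqrt N$, some
$\mathbf x\in\mathcal U_q^N$ has $\MF(\mathbf x)\ge N/(C\log^{10}N)$. Thus
\[
 \int_0^1\Bigl|\sum_{n=0}^{N-1}x_n\e^{2\pi inf}\Bigr|^4\dd f
 =N^2+O(N\log^{10}N).
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The first part combines Theorems~\ref{thm:lower} and~\ref{thm:main}. The
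second is the case $\gamma=1$ of Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{remark}
Frank sequences also use $\sqrt N$ phases, and their fourth moment exceeds
$N^2$ by $(4/\pi^2+o(1))N^{3/2}$~\cite{Schmidt}. For a fixed proper band, the
finite-alphabet theorem of~\cite{Du} shows that $q$ cannot stay bounded in
Theorem~\ref{thm:main}.
\end{remark}

By Proposition~\ref{prop:sampling}, we need a signal whose modulus is a
rectangle and whose Fourier modulus is close to the same rectangle. Up to
chirp factors, the Fourier transform is the evolution under
$\partial_tu=\frac i2u''$ from $t=0$ to $t=1$. We therefore look for an
approximate solution of this equation with the same rectangular modulus at
both times.

From now on $T$ exceeds a large absolute constant, and
\begin{equation}\label{eq:parameters}
 \delta=T^{-2},\qquad T^{-1}\log^2T\le\mu\le1.
\end{equation}
The damping parameter $\mu$ is chosen in Proposition~\ref{prop:quiet}. No
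implied constant depends on $T$ or $\mu$.

\subsection{Fourier representation of the field}
A Blaschke product of degree $n\ge0$ is a unimodular constant times
$\prod_{m=1}^n(z-z_m)/(1-\overline{z_m}z)$, where $|z_m|<1$. On the unit
circle it has modulus one, and its argument is nondecreasing with total
increase $2\pi n$. Let $\mathcal H_d$ be the set of complex multiples of
Blaschke products of degree at most $d$. For $H\in\mathcal H_d$, let $\|H\|$
be its constant modulus on the circle.

\begin{lemma}\label{lem:CF}
There is an odd map $\mathbf c\mapsto H_{\mathbf c}$ from $\mathbb C^{d+1}$ to
$\mathcal H_d$ that vanishes only at $\mathbf c=0$ and is continuous in the
$L^2$ norm of the unit circle.
\end{lemma}

Appendix~\ref{app:CF} derives this standard fact from the
Carath\'eodory--Fej\'er theorem.

Fix $w\in C_c^\infty((0,T))$ with $0\le w\le1$, with $w=1$ on
$[\delta,T-\delta]$, and with $|w^{(m)}|\lesssim\delta^{-m}$ for $m\le3$. For
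$H,G\in\mathcal H_d$ put
\[
 a_H(\xi)\triangleq w(\xi)\e^{-iT\xi}H(\e^{2\pi i\xi/T}),\qquad
 a=a_H,\qquad b=\overline{a_G}.
\]
The functions $a$ and $b$ are the intended values of the field at $t=0$ and
$t=1$. With $\lambda(k)=-ik^2/2-\mu k$, define $u$ by
\begin{equation}\label{eq:u}
 \widehat u(k,t)\triangleq
 \begin{cases}
 \e^{t\lambda(k)}\,\widehat a(k),&k>0,\\
 \e^{(t-1)\lambda(k)}\,\widehat b(k),&k<0.
 \end{cases}
\end{equation}
Both exponentials have modulus at most one, and $a,b\in C_c^\infty(\R)$.
Hence $u$ is regular, and
\begin{equation}\label{eq:u-pde}
 \partial_tu=\tfrac i2u''+i\mu u'.
\end{equation}
Let $\Pi$ and $S$ be the Fourier multipliers with symbols $\ind_{\{k>0\}}$
and $\e^{\lambda(k)}\ind_{\{k>0\}}$. Define the mismatch
\[
 E_{H,G}\triangleq Sa_H-\Pi\,\overline{a_G},
\]
a smooth function that has only positive frequencies. Since
$\overline{\lambda(-k)}=-\lambda(k)$,
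\begin{equation}\label{eq:traces}
 u_0=a+\overline{E_{G,H}},\qquad u_1=b+E_{H,G}.
\end{equation}

The next two lemmas show that about $T^2/(2\pi)$ linear conditions make a
mismatch negligible to the left of $T$. Write $z=\xi+iy$ and
\[
 \Omega_0=\{z:\xi\le-\delta\},\qquad
 \Omega_1=\{z:2\delta\le\xi\le T-2\delta\}.
\]

\begin{lemma}\label{lem:analytic}
Let $H,G$ have arbitrary degrees and $\|H\|,\|G\|\le1$. For $j=0,1$, the
restriction of $E=E_{H,G}$ to $\Omega_j\cap\R$ extends analytically to a
neighborhood of $\Omega_j$. Moreover,
\begin{align}
 |E(z)|&\lesssim T^3\quad(z\in\Omega_0),&
 |E(z)|&\lesssim T^3\e^{Ty_-}\quad(z\in\Omega_1),\label{eq:E-complex}\\
 |E(\xi)|&\lesssim T/|\xi|\quad(\xi<0),&
 |E'(\xi)|&\lesssim T^2\quad(\xi\le T).\label{eq:E-real}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:nodes}
There is a multiset $\mathcal Z$ of real interior points of
$\Omega_0\cup\Omega_1$, depending only on $T$ and of total multiplicity
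\begin{equation}\label{eq:d}
 d\le\frac{T^2}{2\pi}+O(\log^2T),
\end{equation}
with the following property. If a function $E$ as in Lemma~\ref{lem:analytic}
vanishes on $\mathcal Z$, with multiplicities, then
\begin{equation}\label{eq:E-small}
 \sup_{[1,T-1]}\bigl(|E|+|E'|\bigr)\lesssim T^{-10},\qquad
 \int_{-\infty}^T|E|^2\lesssim T^{-2},\qquad
 \int_0^T|E'|\lesssim1.
\end{equation}
\end{lemma}

See Appendices~\ref{app:analytic} and~\ref{app:nodes} for the proofs.

\subsection{A field with one sharp edge}
The leading term of~\eqref{eq:d} equals the number of turns of $\e^{-iT\xi}$
on $[0,T]$. Thus $\mathcal H_d$ has enough parameters to meet the conditions
of Lemma~\ref{lem:nodes}, while the net phase increase of $a_H$ is at most of
order $\log^2T$. Damping converts this bound on the phase into a bound on the
energy.

\begin{proposition}\label{prop:edge}
There are a real number $\kappa=O(1)$ and a regular solution $v$ of
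\begin{equation}\label{eq:v-pde}
 \partial_tv=\tfrac i2v''+(i\mu-\kappa)v'
\end{equation}
such that, for $j=0,1$,
\begin{gather}
 \iint|v'|^2\lesssim\mu^{-1}\log^2T,\label{eq:v-energy}\\
 \int_{-\infty}^T\bigl(|v_j|-\ind_{[0,T]}\bigr)^2\lesssim T^{-2},
 \label{eq:v-edge}\\
 \sup_{[1,T-1]}\bigl||v_j|-1\bigr|\lesssim T^{-10},\qquad
 \int_1^{T-1}|v_j'|\lesssim T^2.\label{eq:v-interior}
\end{gather}
\end{proposition}
\begin{IEEEproof}
\emph{Choice of $H$ and $G$.}
Take $\mathcal Z$ and $d$ from Lemma~\ref{lem:nodes}. For
$(\mathbf c,\widetilde{\mathbf c})$ on the unit sphere of $\mathbb C^{2d+2}$,
let $H=H_{\mathbf c}$ and $G=H_{\widetilde{\mathbf c}}$. At each node of
multiplicity $m$, record the derivatives of orders $0,\ldots,m-1$ of
$E_{H,G}$ and of $E_{G,H}$. This defines an odd map from a sphere of
dimension $4d+3$ to $\mathbb C^{2d}=\R^{4d}$.

The map is continuous. Indeed, by Lemma~\ref{lem:CF} the mismatches vary
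continuously in $L^2(\R)$, and $\|H\|,\|G\|$ are bounded on the sphere.
By~\eqref{eq:E-complex} and scaling, the mismatches form a normal family in
the interiors of $\Omega_0$ and $\Omega_1$. Convergence in $L^2(\R)$
therefore implies locally uniform convergence there, with all derivatives.

The Borsuk--Ulam theorem~\cite{Borsuk} states that a continuous odd map from
the $n$-dimensional sphere to $\R^m$ has a zero if $m\le n$. Hence for some
pair $(H,G)\ne(0,0)$ both mismatches vanish on $\mathcal Z$. Multiply the pair
by a positive number so that $\alpha=\|H\|$ and $\beta=\|G\|$ satisfy
$\max\{\alpha,\beta\}=1$. Both mismatches then obey~\eqref{eq:E-small}. Let
$u$ be the field~\eqref{eq:u} of this pair.

\emph{Energy bound.}
For $g\in H^1(\R)$ let
\[
 Q(g)\triangleq\int\Im(\overline g\,g')\dd\xi=\int k|\widehat g(k)|^2\dd k.
\]
Then $Q(\overline g)=-Q(g)$ and
$Q(g+h)=Q(g)+Q(h)+2\Im\int\overline g\,h'$. From~\eqref{eq:u},
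\[
 Q(u_0)-Q(u_1)=2\mu\iint|u'|^2.
\]
Substitute~\eqref{eq:traces} on the left. The cross terms are $O(1)$ by the
last bound in~\eqref{eq:E-small}, since $|a|,|b|\le\ind_{[0,T]}$. Therefore
\begin{equation}\label{eq:balance}
 2\mu\iint|u'|^2=Q(a_H)+Q(a_G)-Q(E_{G,H})-Q(E_{H,G})+O(1).
\end{equation}
The mismatches need not be small to the right of $T$. They have only positive
frequencies, however, so $Q(E_{G,H})\ge0$ and $Q(E_{H,G})\ge0$.

Write $H(\e^{2\pi i\xi/T})=\alpha\e^{i\vartheta(\xi)}$ with $\vartheta'\ge0$
and $\int_0^T\vartheta'\le2\pi d$. By~\eqref{eq:d},
\[
 Q(a_H)=\alpha^2\int_0^Tw^2(\vartheta'-T)\dd\xi
 \le\alpha^2\bigl(2\pi d-T(T-2\delta)\bigr)\le O(\log^2T).
\]
The same upper bound holds for $Q(a_G)$, so~\eqref{eq:balance} yields
\begin{equation}\label{eq:u-energy}
 \iint|u'|^2\lesssim\mu^{-1}\log^2T.
\end{equation}

\emph{Equalizing the amplitudes.}
With $p=\Im(\overline u\,u')$, equation~\eqref{eq:u-pde} gives
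$\partial_t|u|^2=-p'-2\mu p$. Choose $\zeta\in C_c^\infty((1,T-1))$ with
$0\le\zeta\le1$, $\int\zeta\ge T/2$, and $|\zeta'|\lesssim1/T\le\mu$.
By~\eqref{eq:traces} and~\eqref{eq:E-small},
\[
 (\beta^2-\alpha^2)\int\zeta+O(T^{-9})
 =\int\zeta\bigl(|u_1|^2-|u_0|^2\bigr)=\iint(\zeta'-2\mu\zeta)p.
\]
By~\eqref{eq:u}, $\iint|u|^2\le2T$. Together with~\eqref{eq:u-energy} and the
Cauchy--Schwarz inequality, this bounds the right side by
$O(\sqrt{\mu T}\log T)$. Thus
$|\beta^2-\alpha^2|\lesssim\sqrt{\mu/T}\log T$, and in particular
$\alpha,\beta\ge1/2$. Put $\kappa=\mu^{-1}\log(\alpha/\beta)$. Then
\begin{equation}\label{eq:kappa}
 |\kappa|\lesssim\frac{\log T}{\sqrt{\mu T}}\le1.
\end{equation}
Define
\[
 v(\xi,t)=\alpha^{-1}\e^{-i\kappa\xi-t\lambda(\kappa)}u(\xi,t).
\]
Substitution in~\eqref{eq:u-pde} gives~\eqref{eq:v-pde}. We have
$|v'|\lesssim|u'|+|\kappa||u|$, and~\eqref{eq:kappa} gives
$\kappa^2T\lesssim\mu^{-1}\log^2T$. This proves~\eqref{eq:v-energy}.

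The choice of $\kappa$ ensures that $|v_0|=|u_0|/\alpha$ and
$|v_1|=|u_1|/\beta$. Since $|a|=\alpha w$ and $|b|=\beta w$, the
bound~\eqref{eq:v-edge} and the first bound in~\eqref{eq:v-interior} follow
from~\eqref{eq:traces} and~\eqref{eq:E-small}. The second bound
in~\eqref{eq:v-interior} follows in the same way, because
$\int_1^{T-1}|a'|\le2\pi d+T^2\lesssim T^2$, and likewise for $b$.
\end{IEEEproof}

\subsection{An interval on which the field is almost constant}
\label{sec:quiet}
Let $v$ be as in Proposition~\ref{prop:edge}. For an interval
$I\subseteq[1,T-1]$ of length $2\pi$, define the local energy
\[
 \epsilon(I)\triangleq\int_0^1\!\int_I|v'|^2\dd\xi\dd t.
\]
We need an interval with $\epsilon(I)\le1/T$, which is far below the average
allowed by~\eqref{eq:v-energy}. We first record what a small local energy
implies.

Let $I^\circ$ be the interval of length $2$ with the same center as $I$. Fix
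a nonnegative function in $C_c^\infty((-1,1))$ with integral one, and let
$\rho$ be its translate to $I^\circ$. Put $c=\int\rho\,v_0$.

\begin{lemma}\label{lem:local}
For $j=0,1$,
\begin{equation}\label{eq:local}
 \int_0^1\!\int_I|v-c|^2\dd\xi\dd t+\int_{I^\circ}|v_j-c|^2\dd\xi
 \lesssim\epsilon(I).
\end{equation}
Furthermore, $\Im\bigl(\overline{(v_j-c)}\,v_j'\bigr)$ has a real primitive
$W_j$ on $I^\circ$ with $\int_{I^\circ}|W_j|\lesssim\epsilon(I)$.
\end{lemma}

Appendix~\ref{app:local} contains the proof. We now construct a flux that
decreases in proportion to the local energy, and that must lie near $2\pi\Z$
wherever this energy is small.

\begin{proposition}\label{prop:flux}
There is a smooth real function $J$ on $[1,T-1]$ with
\begin{equation}\label{eq:J-derivative}
 J'(\xi)=-2\mu\int_0^1|v'(\xi,t)|^2\dd t
\end{equation}
such that, for every $I$ as above and every $\xi\in I$,
\begin{equation}\label{eq:J-integer}
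 \dist\bigl(J(\xi),2\pi\Z\bigr)\lesssim\epsilon(I)+T^{-8}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
By~\eqref{eq:v-interior} we can write $v_j=|v_j|\e^{i\phi_j}$ on $[1,T-1]$
with smooth real phases. Put $\theta=\phi_1-\phi_0$ and
\[
 P(\xi)=\theta(1)+\int_1^\xi
 \Im\bigl(\overline{v_1}v_1'-\overline{v_0}v_0'\bigr).
\]
Since $\Im(\overline{v_j}v_j')=|v_j|^2\phi_j'$ and
$|\phi_j'|\lesssim|v_j'|$, the two bounds in~\eqref{eq:v-interior} give
\begin{equation}\label{eq:P-theta}
 P=\theta+O(T^{-8}).
\end{equation}
Define
\[
 J\triangleq P+\int_0^1
 \Bigl[\tfrac12|v'|^2-\Im(\overline v\,\partial_tv)\Bigr]\dd t.
\]
By the product rule and~\eqref{eq:v-pde},
\[
 \partial_t\Im(\overline v\,v')-\partial_\xi\Im(\overline v\,\partial_tv)
 =-2\Im\bigl(\overline{v'}\,\partial_tv\bigr)
 =-\tfrac12\partial_\xi|v'|^2-2\mu|v'|^2.
\]
Integration over $t$ proves~\eqref{eq:J-derivative}.

Now fix $I$, write $\epsilon=\epsilon(I)$, and put
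$\Theta=P-\Im\bigl(\overline c(v_1-v_0)\bigr)$. Then
\[
 J=\Theta+\int_0^1\Bigl[\tfrac12|v'|^2
 -\Im\bigl(\overline{(v-c)}\,\partial_tv\bigr)\Bigr]\dd t.
\]
Using~\eqref{eq:v-pde}, integrating by parts in $\xi$, and
applying~\eqref{eq:local}, we find
\[
 \Bigl|\iint\rho\,\overline{(v-c)}\,\partial_tv\Bigr|
 \lesssim\int_0^1\!\int_{I^\circ}\bigl(|v'|^2+|v-c||v'|\bigr)
 \lesssim\epsilon.
\]
Hence $\int\rho J=\int\rho\,\Theta+O(\epsilon)$. On $I^\circ$ we have
$\Theta'=W_1'-W_0'$, so $\Theta=\Theta_*+W_1-W_0$ for a constant $\Theta_*$.
Lemma~\ref{lem:local} now gives $\int\rho J=\Theta_*+O(\epsilon)$.
By~\eqref{eq:J-derivative}, $J$ varies by $2\mu\epsilon$ on $I$. Therefore
\begin{equation}\label{eq:J-constant}
 J(\xi)=\Theta_*+O(\epsilon),\qquad\xi\in I.
\end{equation}

It remains to locate $\Theta_*$. Expanding the product below and
using~\eqref{eq:P-theta} and~\eqref{eq:v-interior}, we get
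\begin{align*}
 \Theta&=P-\Im(\overline{v_0}v_1)+\Im\bigl(\overline{(v_0-c)}(v_1-c)\bigr)\\
 &=\theta-\sin\theta+O\bigl(|v_0-c||v_1-c|+T^{-8}\bigr).
\end{align*}
Reducing $\theta$ to $[-\pi,\pi]$ shows that
\[
 \dist(\theta-\sin\theta,2\pi\Z)\lesssim|\e^{i\theta}-1|^2
 \lesssim|v_1-v_0|^2+T^{-20}.
\]
Consequently, at every point of $I^\circ$,
\[
 \dist(\Theta_*,2\pi\Z)\lesssim|W_0|+|W_1|+|v_0-c|^2+|v_1-c|^2+T^{-8}.
\]
Average over $I^\circ$ and apply Lemma~\ref{lem:local}. Together
with~\eqref{eq:J-constant}, this proves~\eqref{eq:J-integer}.
\end{IEEEproof}

\begin{proposition}\label{prop:quiet}
There is an absolute constant $C_0\ge1$ such that, for
$\mu=C_0T^{-1}\log^3T$, some interval $I\subseteq[1,T-1]$ of length $2\pi$
has $\epsilon(I)\le1/T$.
\end{proposition}
\begin{IEEEproof}
Let $\mu$ satisfy~\eqref{eq:parameters}, and suppose that there is no such
interval. Place $n\ge T/7$ consecutive intervals $I_1,\ldots,I_n$ of length
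$2\pi$ in $[1,T-1]$. By~\eqref{eq:J-derivative}, the image $J(I_m)$ is an
interval of length $2\mu\epsilon(I_m)$. By~\eqref{eq:J-integer} and
$\epsilon(I_m)>1/T$, each $\sigma\in J(I_m)$ satisfies
$\dist(\sigma,2\pi\Z)+1/T\lesssim\epsilon(I_m)$. Thus
\[
 \mu\lesssim\int_{J(I_m)}\frac{\dd\sigma}{\dist(\sigma,2\pi\Z)+1/T}.
\]
Since $J$ is monotone, these images have disjoint interiors. Their union is
an interval of length $O(\log^2T)$, by~\eqref{eq:J-derivative}
and~\eqref{eq:v-energy}. The integrand has integral $O(\log T)$ over each
period. Summing over $m$ gives $\mu T\le C_1\log^3T$, with an absolute
constant $C_1\ge1$ that does not depend on $\mu$. The choice $C_0=2C_1$
violates this inequality and satisfies~\eqref{eq:parameters} for large $T$.
\end{IEEEproof}

\subsection{Reflection and the second edge}
\begin{proposition}\label{prop:continuous}
For every sufficiently large real $T$, there is a measurable function $s$
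with $|s|=\ind_{[0,2T]}$ and
\[
 \bigl\||\widehat s|-\ind_{[0,2T]}\bigr\|_2^2\lesssim\frac{\log^5T}T.
\]
\end{proposition}
\begin{IEEEproof}
Take $\mu$, $v$, and $I$ from Proposition~\ref{prop:quiet}.
By~\eqref{eq:local} and~\eqref{eq:v-interior},
$\bigl||c|-1\bigr|\lesssim T^{-1/2}$. After multiplying $v$ by a unimodular
constant we may assume that $c>0$. Then
\begin{equation}\label{eq:near-one}
 \int_0^1\!\int_{I^\circ}\bigl(|v'|^2+|v-1|^2\bigr)
 +\sum_{j=0}^1\int_{I^\circ}|v_j-1|^2\lesssim\frac1T.
\end{equation}
Let $\chi(\xi)\in[0,1]$ be a translate of a fixed smooth function, equal to
$1$ to the left of $I^\circ$ and to $0$ to its right. Put $h=1+\chi(v-1)$ and
$\mathcal L=\partial_t-\frac i2\partial_\xi^2+\kappa\partial_\xi$.
By~\eqref{eq:v-pde},
\[
 \mathcal Lh=i\mu\chi v'-i\chi'v'
 +\bigl(\kappa\chi'-\tfrac i2\chi''\bigr)(v-1).
\]
Hence~\eqref{eq:v-energy}, \eqref{eq:v-edge}, and~\eqref{eq:near-one} give
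\[
 \iint|\mathcal Lh|^2\lesssim\mu\log^2T+\frac1T\lesssim\frac{\log^5T}T,
 \qquad
 \int_{-\infty}^T\bigl(|h_j|-\ind_{[0,T]}\bigr)^2\lesssim\frac1T.
\]
Since $h=1$ for $\xi\ge T-1$, the function
\[
 g(\xi,t)=
 \begin{cases}
 h(\xi,t),&\xi\le T,\\
 \overline{h(2T-\xi,1-t)},&\xi\ge T,
 \end{cases}
\]
is regular. For $\xi\ge T$ we have
$(\mathcal Lg)(\xi,t)=-\overline{(\mathcal Lh)(2T-\xi,1-t)}$, because $\kappa$
is real. Therefore
\begin{equation}\label{eq:g}
 \iint|\mathcal Lg|^2\lesssim\frac{\log^5T}T,\qquad
 \bigl\||g_j|-\ind_{[0,2T]}\bigr\|_2^2\lesssim\frac1T\quad(j=0,1).
\end{equation}

Let $U$ be the unitary Fourier multiplier with symbol
$\e^{-ik^2/2-i\kappa k}$. Duhamel's formula and the Cauchy--Schwarz
inequality in $t$ give $\|g_1-Ug_0\|_2^2\le\iint|\mathcal Lg|^2$. Put
$\widetilde g=\ind_{[0,2T]}\,g_0/|g_0|$, where the quotient is read as $1$ at
zeros of $g_0$. Then
$\|\widetilde g-g_0\|_2=\bigl\||g_0|-\ind_{[0,2T]}\bigr\|_2$, and
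by~\eqref{eq:g},
\[
 \bigl\||U\widetilde g|-\ind_{[0,2T]}\bigr\|_2
 \le\|\widetilde g-g_0\|_2+\|Ug_0-g_1\|_2
 +\bigl\||g_1|-\ind_{[0,2T]}\bigr\|_2
 \lesssim\Bigl(\frac{\log^5T}T\Bigr)^{1/2}.
\]
Finally, the Fresnel formula
\[
 U\widetilde g(\xi)=\frac{\e^{-i\pi/4}}{\sqrt{2\pi}}
 \int\e^{i(\xi-\kappa-\sigma)^2/2}\,\widetilde g(\sigma)\dd\sigma
\]
shows that $|U\widetilde g|=|\widehat s|$ for
$s(\sigma)=\e^{i(\sigma+\kappa)^2/2}\,\widetilde g(\sigma)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:continuous} with $2T=\sqrt{2\pi N\gamma}$. Since
$q^2\ge N\gamma$, Proposition~\ref{prop:sampling} provides
$\mathbf x\in\mathcal U_q^N$ with
\[
 A_N\lesssim\frac{\log^5T}{T^2}+\frac1{q^2}
 \lesssim\frac{\log^5(N\gamma)}{N\gamma}.
\]
For large $N\gamma$ we have $A_N\le1/2$, and
Proposition~\ref{prop:amplitude} gives both bounds in~\eqref{eq:main}.
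\end{IEEEproof}

\section{Conclusion and Future Directions}\label{sec:conclusion}
For a flat-top beam, the least possible sum of ripple and leakage is
$(N\gamma)^{-1+o(1)}$. This holds for arbitrary complex weights and for
alphabets of about $\sqrt{N\gamma}$ phases, so the constant-modulus
constraint costs at most a power of $\log(N\gamma)$. The result is an
asymptotic existence theorem. We have not evaluated its constants, and we
make no claim about arrays of practical size. Three questions remain.
\begin{enumerate}
\item What is the exact order of the minimum of $F_N+L_N$? Our bounds differ
by a factor of order $\log^{10}(N\gamma)$. For $\gamma=1$,
Theorem~\ref{thm:lower} does not apply, and our results do not exclude a
superlinear merit factor.
\item Can the Borsuk--Ulam step be replaced by an explicit formula or an
efficient algorithm?
\item How slowly may $q$ grow if the rate $(N\gamma)^{-1+o(1)}$ is to be
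retained?
\end{enumerate}

\appendices
\section{Proof of Lemma~\ref{lem:CF}}\label{app:CF}
\begin{IEEEproof}
The Carath\'eodory--Fej\'er theorem~\cite{CF} states the following. Among the
bounded analytic functions on the unit disc whose first $d+1$ Taylor
coefficients form a given vector $\mathbf c$, exactly one has the least
supremum norm, and this function belongs to $\mathcal H_d$. Call it
$H_{\mathbf c}$. It vanishes only for $\mathbf c=0$, and uniqueness gives
$H_{-\mathbf c}=-H_{\mathbf c}$.

The map $\mathbf c\mapsto\|H_{\mathbf c}\|$ is a quotient norm on
$\mathbb C^{d+1}$, so it is continuous. Let $\mathbf c_n\to\mathbf c$. Any
weak $L^2$ limit point of $(H_{\mathbf c_n})$ is analytic in the disc, has
initial coefficients $\mathbf c$, and is bounded by $\|H_{\mathbf c}\|$. By
uniqueness it equals $H_{\mathbf c}$, so $H_{\mathbf c_n}\to H_{\mathbf c}$
weakly. The normalized $L^2$ norm of $H_{\mathbf c_n}$ is
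$\|H_{\mathbf c_n}\|$, which tends to $\|H_{\mathbf c}\|$. The convergence is
therefore strong.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}
\begin{IEEEproof}
We prove the bounds separately for the two terms of $E=Sa-\Pi b$. Recall that
$|a|,|b|\le\ind_{[0,T]}$.

\emph{The term $Sa$.}
We have $Sa(\xi)=\int_0^T\mathcal K(\xi-\sigma)a(\sigma)\dd\sigma$, where
\[
 \mathcal K(\xi)=\frac1{2\pi}\int_0^\infty\e^{ik\xi+\lambda(k)}\dd k.
\]
At $k=r\e^{-i\varphi}$ with $0\le\varphi\le\pi/4$, the integrand has modulus
$\exp\{r\sin\varphi\,(\xi-r\cos\varphi)-\mu r\cos\varphi\}$. This is at most
$\e^{-\mu r/\sqrt2}$ once $r\ge2|\xi|$. We may thus rotate the path to
$\varphi=\pi/4$, which gives the entire extension
\[
 \mathcal K(z)=\frac{\e^{-i\pi/4}}{2\pi}\Phi(\omega),\qquad
 \omega=\e^{i\pi/4}(z+i\mu),\qquad
 \Phi(\omega)=\int_0^\infty\e^{r\omega-r^2/2}\dd r.
\]
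Here $\Re\omega=(\xi-y-\mu)/\sqrt2$. If $\Re\omega\le0$, then
$|\Phi(\omega)|\lesssim\min\{1,1/|\Re\omega|\}$. If $\Re\omega>0$, the
identity $\Phi(\omega)+\Phi(-\omega)=\sqrt{2\pi}\,\e^{\omega^2/2}$ gives
$|\Phi(\omega)|\lesssim1+\e^{-\xi(y+\mu)}$. In this case $\xi>y+\mu$, so the
exponent is positive only if $\xi>0>y+\mu$. Hence
\[
 |\mathcal K(z)|\lesssim\e^{\xi_+y_-}\quad(z\in\mathbb C),\qquad
 |\mathcal K(\xi)|\lesssim1/|\xi|\quad(\xi<0).
\]
It follows that $Sa$ is entire, that $|Sa(z)|\lesssim T\e^{\xi_+y_-}$, and
that $|Sa(\xi)|\lesssim T/|\xi|$ for $\xi<0$. Cauchy's estimate on discs of
radius $1/T$ gives $|(Sa)'(\xi)|\lesssim T^2$ for $\xi\le T$.

\emph{Continuation of $\Pi b$.}
The function $\Pi b$ is the boundary value from $y>0$ of
\[
 \Pi b(z)=\frac1{2\pi i}\int_0^T\frac{b(\sigma)}{\sigma-z}\dd\sigma.
\]
This integral is analytic for $\xi<0$ and is bounded there by $T/|\xi|$,
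which is at most $T^3$ on $\Omega_0$.

On the real line $b=w\Gamma$, where
\[
 \Gamma(z)=\e^{iTz}\,\overline{G(\e^{2\pi i\overline z/T})}
\]
is analytic near the closed lower half-plane and satisfies
$|\Gamma(z)|\le\e^{Ty_-}$ for $y\le0$. Since $b=\Gamma$ on
$[\delta,T-\delta]$, we may replace this part of the path by the other three
sides of the rectangle $[\delta,T-\delta]\times[-Y,0]$. This continues
$\Pi b$ to the region $\delta<\xi<T-\delta$, $y>-Y$, for every $Y>0$. Given
$z\in\Omega_1$, take $Y=y_-+\delta$. The whole path then has distance at
least $\delta$ from $z$, and the modulus of the numerator has integral
$O(T\e^{TY})$ along it. Hence $|\Pi b(z)|\lesssim T^3\e^{Ty_-}$.

\emph{The derivative of $\Pi b$.}
For $k\ge2T$, the function $\Gamma_0(z)=\Gamma(z)\e^{-ikz}$ is bounded by
$\e^{-ky_-/2}$ in the lower half-plane. Its successive primitives
$\Gamma_m(z)=i\int_{-\infty}^0\Gamma_{m-1}(z+i\sigma)\dd\sigma$ are thus
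bounded by $(2/k)^m\e^{-ky_-/2}$. Integrating by parts $m$ times gives
\[
 |\widehat b(k)|\lesssim k^{-m}\|w^{(m)}\|_1\lesssim\delta^{1-m}k^{-m},
 \qquad m=1,3.
\]
For $k\le2T$ we use the Cauchy--Schwarz inequality and $\|b\|_2\le\sqrt T$.
Altogether,
\[
 \|(\Pi b)'\|_\infty\le\int_0^\infty k|\widehat b(k)|\dd k
 \lesssim T^2+\int_0^\infty\min\{1,(\delta k)^{-2}\}\dd k\lesssim T^2,
\]
which completes the proof of~\eqref{eq:E-complex} and~\eqref{eq:E-real}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:nodes}}\label{app:nodes}
\begin{IEEEproof}
We use equally spaced nodes to remove the exponential growth
in~\eqref{eq:E-complex}, and clustered nodes to make the quotient small.

Let $n=\lceil T(T-4\delta)/(2\pi)\rceil$ and
$\omega=2\pi n/(T-4\delta)\in[T,2T]$. The function
\[
 R(z)=1+\e^{i\omega(z-2\delta)}
\]
has exactly $n$ zeros in $\Omega_1$, all of them real, simple, and interior.
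Put them in $\mathcal Z$. Then $E/R$ is analytic near $\Omega_1$. On the two
boundary lines of $\Omega_1$ we have $R=1+\e^{-\omega y}\ge\e^{Ty_-}$. For
$|y|\ge1$ we have $|R|\ge\frac12\e^{Ty_-}$ throughout the strip.
By~\eqref{eq:E-complex} and the maximum principle on
$\Omega_1\cap\{|y|\le1\}$, the function
\[
 \Psi=\begin{cases}E&\text{on }\Omega_0,\\E/R&\text{on }\Omega_1,\end{cases}
\]
satisfies $|\Psi|\lesssim T^3$ on $\Omega_0\cup\Omega_1$.

Let $\mathcal A=[-T^4,-3\delta]\cup[3\delta,T-3\delta]$. For
$p\in\mathcal A$, let $r(p)\in[\delta,T^4]$ be the distance from $p$ to the
boundary of $\Omega_0\cup\Omega_1$. By choosing these distances in geometric
progressions, we can cover $\mathcal A$ with $O(\log T)$ intervals
$|\xi-p|\le r(p)/4$. Increase the multiplicity of each center $p$ in
$\mathcal Z$ by $M=\lceil15\log_2T\rceil$. The total multiplicity is
$n+O(\log^2T)$, which proves~\eqref{eq:d}.

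Now $\Psi$ vanishes to order at least $M$ at each center. Schwarz's lemma
gives $|\Psi|\lesssim T^32^{-M}\le T^{-12}$ for $|z-p|\le r(p)/2$. Cauchy's
estimate then gives $|\Psi'|\lesssim T^{-10}$ on $\mathcal A$. Since
$|R|\le2$ and $|R'|\le2T$ on $\R$,
\[
 |E|+|E'|\lesssim T^{-10}\quad\text{on }\mathcal A.
\]
The rest of $[-T^4,T]$ consists of two intervals of length at most $6\delta$,
each adjacent to $\mathcal A$. On them $|E'|\lesssim1/\delta$
by~\eqref{eq:E-real}, and hence $|E|\lesssim1$. They contribute $O(1)$ to
$\int|E'|$ and $O(T^{-2})$ to $\int|E|^2$. Finally, \eqref{eq:E-real} gives
$\int_{-\infty}^{-T^4}|E|^2\lesssim T^{-2}$. This proves~\eqref{eq:E-small}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
\begin{IEEEproof}
Translate so that $I=[-\pi,\pi]$. Write $\epsilon=\epsilon(I)$ and
$\nu=i\mu-\kappa=O(1)$. By~\eqref{eq:v-pde}, the mean
$c(t)=\int\rho\,v(\cdot,t)$ satisfies
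\[
 \frac{\mathrm dc(t)}{\mathrm dt}
 =\int\bigl(\nu\rho-\tfrac i2\rho'\bigr)v'\dd\xi,
\]
so $|c(t)-c|^2\lesssim\epsilon$. Poincar\'e's inequality gives
$\int_I|v-c(t)|^2\lesssim\int_I|v'|^2$ for each $t$. These two facts bound
the first term of~\eqref{eq:local}.

\emph{Estimates at a fixed time.}
Fix $\eta\in C_c^\infty((-\pi,\pi))$ with $\eta=1$ on $I^\circ$, and regard
$\psi=\eta(v-c)$ as $2\pi$-periodic in $\xi$. Then
\[
 \partial_t\psi=\tfrac i2\psi''+\nu\psi'+r,\qquad
 r=-i\eta'v'-\bigl(\tfrac i2\eta''+\nu\eta'\bigr)(v-c),
\]
and $\int_0^1\int_I(|\psi|^2+|\psi'|^2+|r|^2)\lesssim\epsilon$. Denote the
Fourier coefficients of $\psi$ and $r$ by $\psi[n]$ and $r[n]$. They satisfy
$\partial_t\psi[n]=(-in^2/2+i\nu n)\psi[n]+r[n]$. The purely imaginary term
$-in^2/2$ does not affect the modulus, so
\[
 \sup_t|\psi[n]|^2
 \le\int_0^1\Bigl(|\psi[n]|^2+\bigl|\partial_t|\psi[n]|^2\bigr|\Bigr)\dd t
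 \lesssim\int_0^1\Bigl((1+|n|)|\psi[n]|^2+|\psi[n]||r[n]|\Bigr)\dd t.
\]
Multiply by $1+|n|$ and sum over $n$. The Cauchy--Schwarz inequality and
Parseval's identity yield, for every $t\in[0,1]$,
\begin{equation}\label{eq:half}
 \sum_{n\in\Z}(1+|n|)|\psi[n]|^2\lesssim\epsilon.
\end{equation}
In particular, the second term of~\eqref{eq:local} is $O(\epsilon)$.

\emph{The primitive.}
Fix $t=j$. The $m$th Fourier coefficient of $\Im(\overline\psi\,\psi')$ is
\[
 p_m=\sum_{n\in\Z}\Bigl(n+\frac m2\Bigr)\psi[n+m]\,\overline{\psi[n]}.
\]
Since $|n+m/2|\le\sqrt{|n||n+m|}+|m|/2$, the bound~\eqref{eq:half} implies
\[
 |p_m|\lesssim\epsilon+|m|\sigma_m,\qquad
 \sigma_m\triangleq\sum_{n\in\Z}|\psi[n+m]||\psi[n]|.
\]
By the inequalities of Young and H\"older,
\[
 \Bigl(\sum_m\sigma_m^2\Bigr)^{1/2}
 \le\Bigl(\sum_n|\psi[n]|^{4/3}\Bigr)^{3/2}
 \le\Bigl(\sum_n\frac1{(1+|n|)^2}\Bigr)^{1/2}\sum_n(1+|n|)|\psi[n]|^2
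 \lesssim\epsilon.
\]
Therefore the real primitive
\[
 W_j(\xi)=p_0\xi+\sum_{m\ne0}\frac{p_m}{im}\e^{im\xi}
\]
has norm $O(\epsilon)$ in $L^2(I)$, and hence in $L^1(I^\circ)$. As
$\psi=v_j-c$ on $I^\circ$, it has the required derivative there.
\end{IEEEproof}

\end{document}
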